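\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Sa}{\mathcal S}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Qa}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of Mycroft's packing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $k$-partite $k$-uniform hypergraph. A theorem of Mycroft gives a minimum codegree condition which forces a perfect $K$-packing in a large $k$-uniform hypergraph, and which is asymptotically sharp whenever $K$ is complete. The original proof rests on strong hypergraph regularity and the hypergraph blow-up lemma. We give a short self-contained proof of all cases of the theorem, using only convexity, averaging and B\'ezout's identity. The proof also replaces the error term $o(n)$ by $n^{1-\varepsilon}$, where $\varepsilon>0$ depends only on $K$.
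\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}
A \emph{$k$-graph} $G$, where $k\geq 2$, has a finite vertex set $V(G)$ and a family of $k$-subsets of $V(G)$ as its edges. The \emph{neighbourhood} $N(S)$ of a set $S$ of $k-1$ vertices consists of the vertices which extend $S$ to an edge, and the \emph{minimum codegree} $\delta(G)$ is the least size of a neighbourhood. A \emph{$K$-packing} in $G$ is a family of vertex-disjoint copies of the $k$-graph $K$, and it is \emph{perfect} if no vertex is left uncovered. For $n$ divisible by $|V(K)|$, let $\delta(K,n)$ be the least minimum codegree which forces a perfect $K$-packing in a $k$-graph on $n$ vertices.

\subsection{Perfect packings in graphs}
For $k=2$ the Hajnal--Szemer\'edi theorem~\cite{HSz} gives $\delta(K,n)$ when $K$ is a clique, and K\"uhn and Osthus~\cite{KO2} found it up to an additive constant for every graph $K$. Their answer depends on how small a colour class of $K$ can be, and on divisibility properties of the class sizes. The same two features appear in the theorem below.

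\subsection{Perfect packings in hypergraphs: known results}
Let $K$ be a $k$-graph with $b$ vertices and at least one edge. A \emph{realisation} of $K$ is a partition of $V(K)$ into $k$ classes, each of which meets every edge exactly once, and $K$ is \emph{$k$-partite} if it has one. If every transversal of the classes is an edge then $K$ is \emph{complete} $k$-partite. Let $\Sa(K)$ be the set of all class sizes in realisations of $K$, and let $\D(K)$ be the set of all differences between two class sizes in a common realisation. Put $\sigma(K):=\min\Sa(K)/b$ and $\gcd(K):=\gcd(\D(K))$, the latter being undefined if $\D(K)=\{0\}$. Finally, put
\begin{equation}\label{theta}
\theta(K):=
\begin{cases}
\sigma(K) & \text{if $k\geq 3$ and $\gcd(K)=1$,}\\
\max\{\sigma(K),1/p\} & \text{if $k\geq 3$, $\gcd(\Sa(K))=1$ and $\gcd(K)>1$,}\\
1/2 & \text{otherwise,}
\end{cases}
\end{equation}
where $p$ is the least prime dividing $\gcd(K)$. Note that $\sigma(K)\leq\theta(K)\leq 1/2$ in all cases. The following statement therefore combines Theorems~1.1, 1.2 and~1.3 of~\cite{My}.

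\begin{theo}[Mycroft~\cite{My}]\label{mycroft}
For every $k$-partite $k$-graph $K$ on $b$ vertices and every $\alpha>0$ there is an $n_0$ with the following property. If $n\geq n_0$ is a multiple of $b$, then every $k$-graph $G$ on $n$ vertices with $\delta(G)\geq\theta(K)n+\alpha n$ has a perfect $K$-packing.
\end{theo}

The first two lines of~\eqref{theta} need $k\geq 3$, as the union of two disjoint cliques shows.

Mycroft's proof uses strong hypergraph regularity and Keevash's blow-up lemma~\cite{Ke}. Shorter proofs have since been found for parts of the theorem. Gao, Han and Zhao~\cite{GHZ} treated complete $K$ with $\gcd(K)=1$ by lattice-based absorption and weak regularity. They obtained a much smaller error term, and showed that it can have order at least $\sqrt n$. Hou, Liu and Ma~\cite{HLM} obtained a similar improvement for balanced complete $3$-partite $3$-graphs, taking their almost-perfect packing from~\cite{My}. Lang~\cite{La} proved, without regularity, a general theorem which reduces packing problems to fractional, integral and covering conditions on random subgraphs of bounded size, and used it to recover the case $\gcd(K)=1$.

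\subsection{Perfect packings in hypergraphs: the new proof}
We prove Theorem~\ref{mycroft} in the following stronger form.

\begin{theo}\label{main}
For every $k$-partite $k$-graph $K$ there is a constant $L=L(K)$ such that, for all $0<\alpha\leq 1/2$, Theorem~\ref{mycroft} holds with $n_0=\alpha^{-L}$.
\end{theo}

Taking $\alpha=n^{-1/L}$ gives $\delta(K,n)\leq\theta(K)n+O(n^{1-1/L})$ for every $k$-partite $K$. Our exponent is far weaker than those of~\cite{GHZ,HLM} in the cases covered there.

The proof quotes no other result. It needs no regularity lemma, fractional packing, concentration inequality or partition of $G$ into reachability classes, and $K$ need not be replaced by a complete $k$-partite $k$-graph. Two observations account for this. First, a single exchange step, carried out in $G$ itself, shows that a largest packing misses only boundedly many vertices. Second, all the divisibility issues in the theorem are settled by one small configuration, which can be built greedily on any two vertices.

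\subsection{Layout of the paper}
Section~\ref{sec:extremal} recalls why $\theta(K)$ is the right constant for complete $K$, and is not used later. Section~\ref{sec:outline} outlines the proof and identifies the earlier ideas on which it draws. The proof itself occupies Sections~\ref{sec:ingredients} and~\ref{sec:proof}, and Section~\ref{sec:conc} contains some remarks.

\subsection{Notation}
From now on $K$ is a fixed $k$-partite $k$-graph with $b$ vertices and at least one edge, and we write $\sigma=\sigma(K)$ and $\theta=\theta(K)$. The host $k$-graph $G$ has $n$ vertices, and $G[T]$ is the subgraph induced by $T$. We write $S+x$ for $S\cup\{x\}$ and $[r]$ for $\{1,\dots,r\}$.

Always $0<\alpha\leq 1/2$, and $O(1)$ denotes a positive constant depending only on $K$. In particular any such constant is at most $\alpha^{-O(1)}$. We say that $n$ is \emph{large} if $n\geq\alpha^{-L}$ for a sufficiently large $L=L(K)$. A reader interested only in Theorem~\ref{mycroft} may treat every $\alpha^{\pm O(1)}$ as a constant independent of $n$.

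\section{Extremal examples}\label{sec:extremal}

The constructions below are those of~\cite[Section~2]{My}. With Theorem~\ref{mycroft} they show that $\delta(K,n)=\theta n+o(n)$ when $K$ is complete.

\begin{prop}
Let $K$ be complete $k$-partite with $k\geq 3$, and let $n$ be a sufficiently large multiple of $b$. Then some $k$-graph $G$ on $n$ vertices with $\delta(G)\geq\theta n-k-1$ has no perfect $K$-packing.
\end{prop}

\begin{proof}
If $\theta=\sigma$, take as edges all $k$-sets meeting a fixed set $A$ of $\sigma n-1$ vertices. Every copy of $K$ has a whole class in $A$, so there are fewer than $n/b$ disjoint copies.

Otherwise $\theta=1/q$, where $q=p$ or $q=2$. Colour the vertices by $\Z_q$, using each colour at least $n/q-2$ times, and take as edges the $k$-sets whose colours sum to zero. Then $\delta(G)\geq n/q-k-1$, and each class of a copy of $K$ is monochromatic. If the class sizes of $K$ are all congruent modulo $q$, then the colours on any copy sum to zero, so we choose a colouring whose total sum is non-zero. In the remaining case $q=2$ and $g:=\gcd(\Sa(K))>1$. Then $g$ divides the number of vertices of colour $1$ in any copy, so we choose a colouring in which $g$ does not divide their total number.
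\end{proof}

\section{Outline of the proof}\label{sec:outline}

We follow the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, which was adapted to packings by Lo and Markstr\"om~\cite{LM}. Say that a set $A\subseteq V(G)$ \emph{absorbs} a set $B$ if the two are disjoint and both $G[A]$ and $G[A\cup B]$ have perfect $K$-packings. We set aside $O(\log n)$ absorbers, pack almost all other vertices, and absorb the rest. Both halves of the argument use Erd\H os's theorem~\cite{Er} that dense hypergraphs contain large complete partite subgraphs.

\medskip\noindent\emph{Pack almost all vertices.}
Let $a=\sigma b$. If a packing leaves many vertices uncovered, we exchange at most $a$ of its members for $a+1$ new copies of $K$ (Lemma~\ref{almost}). This exchange goes back to K\"uhn and Osthus~\cite{KO1}. There, and in~\cite{KKMO} and~\cite[Lemma~6.1]{My}, it is used to pack a reduced hypergraph with an auxiliary hypergraph. Our point is that, with Erd\H os's theorem in place of the pigeonhole principle, it works directly for $K$ in $G$.

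\medskip\noindent\emph{Find absorbers.}
We first solve an easier problem, in which copies of $K$ may be degenerate and may be subtracted. Blowing up a solution then produces an absorber (Lemma~\ref{absorb}). Lattices were brought to this subject by Keevash and Mycroft~\cite{KM} and combined with absorption by Han~\cite{Ha}. The use of homomorphisms and rooted blow-ups follows Lang~\cite{La}, whose work is the closest to this half of the proof.

The easier problem is solved by Lemma~\ref{link}, which is the only place where the three lines of~\eqref{theta} are distinguished. For the second line we build an arithmetic progression of length $p$ and find two equal terms in it. This replaces the inductive argument of~\cite[Lemma~6.6]{My}, and is related to the group structure of full lattices found by Keevash, Knox and Mycroft~\cite{KKM}.

\section{Ingredients of the proof}\label{sec:ingredients}

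\subsection{Boxes in dense sets}
We use Erd\H os's theorem in its counting form~\cite{Er,ES}, and include the standard proof. The \emph{density} of a subset $\A$ of a finite set $X$ is $|\A|/|X|$.

\begin{lemma}\label{box}
Let $t,m$ be positive integers and $0<c\leq 1$. Let $X_1,\dots,X_t$ be finite sets of size at least $tm^2c^{-m^t}$, and let $\A\subseteq X_1\times\dots\times X_t$ have density at least $c$. Form $Y_i$ by drawing $m$ elements from $X_i$, all draws being uniform and independent. Then, with probability at least $c^{m^t}/2$, every $Y_i$ has size $m$ and $Y_1\times\dots\times Y_t\subseteq\A$.
\end{lemma}

\begin{proof}
Replace $X_1$ by $X_1^m$, and $\A$ by the set of all $((y_1,\dots,y_m),x_2,\dots,x_t)$ such that $(y_j,x_2,\dots,x_t)\in\A$ for every $j$. If $\rho(x_2,\dots,x_t)$ is the proportion of $x_1\in X_1$ with $(x_1,\dots,x_t)\in\A$, then the new set has density $\mathbb E[\rho^m]\geq(\mathbb E\rho)^m\geq c^m$ by convexity. Doing this for each coordinate in turn shows that $Y_1\times\dots\times Y_t\subseteq\A$ with probability at least $c^{m^t}$. The probability that some $Y_i$ has fewer than $m$ elements is at most $\sum_i\binom m2/|X_i|\leq c^{m^t}/2$.
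\end{proof}

\subsection{Almost-perfect packings}

\begin{lemma}\label{almost}
There is an integer $C=C(K,\alpha)\leq\alpha^{-O(1)}$ such that, if $n$ is large and $\delta(G)\geq\sigma n+\alpha n$, then some $K$-packing in $G$ leaves fewer than $C$ vertices uncovered.
\end{lemma}

\begin{proof}
Put $a:=\sigma b$, $m:=2^bb$, $c:=\alpha/2^{b+1}$, $h:=\lceil km^2c^{-m^k}\rceil$ and $C:=(k-1)h$. Suppose that a largest $K$-packing $M$ leaves at least $C$ vertices uncovered, and take disjoint sets $W_1,\dots,W_{k-1}$ of $h$ uncovered vertices each. Partition the other $n-C$ vertices into at most $n/b$ \emph{blocks} of size at most $b$, in such a way that the vertex set of each member of $M$ is a block. Let $X$ be the family of all $(a+1)$-sets which lie within a block, so $|X|\leq 2^bn/b$.

Consider any $S\in W_1\times\dots\times W_{k-1}$. The blocks with at most $a$ vertices in $N(S)$ account for at most $an/b=\sigma n$ vertices of $N(S)$, and the sets $W_i$ account for at most $C\leq\alpha n/2$. So at least $\alpha n/(2b)$ blocks have more than $a$ vertices in $N(S)$. It follows that $|X|\geq\alpha n/(2b)\geq h$, and that the pairs $(S,Q)$ with $Q\subseteq N(S)$ have density at least $c$ in $W_1\times\dots\times W_{k-1}\times X$.

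Lemma~\ref{box} now gives $m$-sets $Y_i\subseteq W_i$ for $i\in[k-1]$, and $m$ members of $X$ each of which lies in $N(S)$ for all $S\in Y_1\times\dots\times Y_{k-1}$. A block contains at most $2^b$ members of $X$, so we can choose $a$ of these $m$ members from distinct blocks. Let $Y_k$ be their union. Then every transversal of $Y_1,\dots,Y_k$ is an edge of $G$, where $|Y_k|=(a+1)a$ and $|Y_i|\geq(a+1)b$ for $i<k$. Since $K$ has a realisation with a class of size $a$, these sets contain $a+1$ disjoint copies of $K$. But they meet at most $a$ members of $M$, so exchanging the latter for the former gives a larger packing, a contradiction.
\end{proof}

\subsection{Linking two vertices}
We work with formal integer combinations of vertices of $G$. A \emph{homomorphism} $\phi\colon K\to G$ is a map on vertices which sends each edge onto an edge, and we write $[\phi]:=\sum_{u\in V(K)}\phi(u)$. For $T\subseteq V(G)$, let $\Lambda(T)$ be the additive group generated by the sums $[\phi]$ for homomorphisms $\phi\colon K\to G[T]$. Note that $\Lambda(T)$ increases with $T$.

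\begin{prop}\label{relations}
Let $T\subseteq V(G)$, let $x,y\in T$ be distinct, and let $\equiv$ denote congruence modulo $\Lambda(T)$.
\begin{enumerate}[(i)]
\item If $\{z_1,\dots,z_k\}$ is an edge of $G[T]$ and $b_1,\dots,b_k$ are the class sizes of a realisation of $K$, in any order, then $b_1z_1+\dots+b_kz_k\equiv 0$.
\item If $S+x$ and $S+y$ are edges of $G[T]$, then $x\equiv y$. Moreover, some homomorphism $K\to G[S+x+y]$ sends exactly one vertex to $x$.
\item If $d=\gcd(K)$ is defined and some edge of $G[T]$ contains both $x$ and $y$, then $d(x-y)\equiv 0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), map the $i$th class to $z_i$. For (ii), let $\psi$ be such a map onto the edge $S+y$, and obtain $\phi$ by redirecting one vertex from $y$ to $x$. Then $\phi$ is a homomorphism and $[\phi]-[\psi]=x-y$. For (iii), apply (i) with $(z_1,z_2)=(x,y)$ and with $(z_1,z_2)=(y,x)$, and subtract to get $(b_1-b_2)(x-y)\equiv 0$. Here $b_1-b_2$ can be any member of $\D(K)$, and $d$ is an integer combination of these.
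\end{proof}

We shall build configurations one vertex at a time. Each step of a \emph{procedure} specifies a set of at least $\alpha n$ vertices, which may depend on the earlier steps, and \emph{picks} from this set an arbitrary vertex that has not appeared before. When no set is mentioned, it is $V(G)$.

\begin{lemma}\label{link}
Suppose that $n$ is large and $\delta(G)\geq\theta n+\alpha n$. For any two vertices $x,y$ there is a procedure, whose number of steps depends only on $K$, with the following property. Whichever vertices are picked, together with $x$ and $y$ they form a set $T$ such that $x\equiv y$ modulo $\Lambda(T)$.
\end{lemma}

\begin{proof}
We treat the three lines of~\eqref{theta} in turn, leaving the second until last. References (i)--(iii) are to Proposition~\ref{relations}.

If $k\geq 3$ and $\gcd(K)=1$, pick a set $Z$ of $k-3$ vertices and then a vertex of $N(Z+x+y)$. Then $x\equiv y$ by (iii).

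If $\theta=1/2$, pick a set $Z$ of $k-2$ vertices and then a vertex of $N(Z+x)\cap N(Z+y)$, a set of size at least $2\alpha n$. Then $x\equiv y$ by (ii).

Finally, suppose that $k\geq 3$, $\gcd(\Sa(K))=1$ and $d:=\gcd(K)>1$. Pick a set $Z$ of $k-3$ vertices and put $x_0:=x$. For $i=0,\dots,p-2$ in turn, pick
\[
w_i\in N(Z+y+x_i)\qquad\text{and then}\qquad x_{i+1}\in N(Z+x+w_i).
\]
The $p$ sets $N(Z+y+x_i)$ with $0\leq i<p$ have total size at least $n+p\alpha n$, so at least $\alpha n$ vertices lie in two or more of them. Pick one such vertex. By (ii) we then have $x_j\equiv x_{j'}$ for some $0\leq j<j'<p$.

We claim that $x_0,\dots,x_{p-1}$ is an arithmetic progression modulo $\Lambda(T)$, with difference $y-x$. The edge $Z+y+x_0+w_0$ contains $x$ and $y$, so $d(y-x)\equiv 0$ by (iii). Now let $b_1,\dots,b_k$ be the class sizes of any realisation, in any order. Apply (i) to the edges $Z+w_i+x_i+y$ and $Z+w_i+x_{i+1}+x$, with $(z_1,z_2)$ equal to $(x_i,y)$ and $(x_{i+1},x)$ respectively and with the same $z_3,\dots,z_k$. Subtracting gives
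\[
b_1(x_{i+1}-x_i)\equiv b_2(y-x)\equiv b_1(y-x),
\]
where the last step holds because $d$ divides $b_2-b_1$. Since $b_1$ can be any member of $\Sa(K)$ and $\gcd(\Sa(K))=1$, we get $x_{i+1}-x_i\equiv y-x$, as claimed.

Hence $(j'-j)(y-x)\equiv x_{j'}-x_j\equiv 0$. As $0<j'-j<p$, the integers $j'-j$ and $d$ are coprime. Since $d(y-x)\equiv 0$ too, it follows that $x\equiv y$.
\end{proof}

\subsection{Absorbers}

\begin{lemma}\label{absorb}
There are $s=O(1)$ and $c=c(K,\alpha)\geq\alpha^{O(1)}$ such that the following holds if $n$ is large and $\delta(G)\geq\theta n+\alpha n$. For any non-empty family $\B$ of $b$-subsets of $V(G)$, some set of at most $s$ vertices absorbs at least $c|\B|$ members of $\B$.
\end{lemma}

\begin{proof}
Fix $B\in\B$ and run the following procedure, never picking a vertex of $B$. For each $x\in B$ pick $k-1$ vertices forming a set $S_x$ such that $S_x+x$ is an edge (only the last pick is constrained), and then pick $x'\in N(S_x)$. Let $T_0$ be the set of these $kb$ vertices. Next, run the procedure of Lemma~\ref{link} for each pair of vertices of $T_0$. Let $T$ be the set of all picked vertices. Its size $t$ depends only on $K$, and each step has at least $\alpha n-b-t\geq\alpha n/2$ options. So the possible sequences of picks have density at least $(\alpha/2)^t$ in $V(G)^t$.

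\medskip\noindent\emph{Obtain an identity.}
For any such sequence, all vertices of $T_0$ are congruent modulo $\Lambda(T)$ to a single vertex $z$. Proposition~\ref{relations}(i), applied to an edge $S_x+x'$, gives $bz\equiv 0$. By Proposition~\ref{relations}(ii), for each $x\in B$ some homomorphism $\phi_x\colon K\to G[S_x+x+x']$ sends exactly one vertex to $x$. Then $\sum_{x\in B}([\phi_x]-x)$ is a sum of $b(b-1)$ vertices of $T_0$, so it lies in $\Lambda(T)$. Writing it in terms of the generators and rearranging, we obtain
\begin{equation}\label{identity}
\sum_{\phi\in\Pa}[\phi]=\sum_{x\in B}x+\sum_{\psi\in\Qa}[\psi],
\end{equation}
where $\Pa$ and $\Qa$ are lists of homomorphisms from $K$ to $G[B\cup T]$ and to $G[T]$ respectively, with repetitions allowed.

Label the vertices of $B$ by $1,\dots,b$ in a fixed order, and those of $T$ by $b+1,\dots,b+t$ in the order picked. This turns $G[B\cup T]$ into one of the $O(1)$ possible $k$-graphs on $[b+t]$. For each $k$-graph on $[b+t]$ which admits an identity of the form~\eqref{identity}, fix one such identity. Let $m=O(1)$ be an integer bounding the coefficient of every vertex in all of these identities.

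\medskip\noindent\emph{Blow up the identity.}
By averaging, some set $\A\subseteq V(G)^t$ of density at least $\alpha^{O(1)}$ consists of sequences of picks which all give the same $k$-graph $R$. Form each of $Y_{b+1},\dots,Y_{b+t}$ by drawing $m$ random vertices of $G$. By Lemma~\ref{box}, with probability at least $c'=\alpha^{O(1)}$ these are $m$-sets whose product lies in $\A$. We claim that their union $Y$ then contains a set which absorbs $B$.

For $i\leq b$ let $Y_i$ consist of the $i$th vertex of $B$. Every sequence in $\A$ consists of distinct vertices outside $B$, so $Y_1,\dots,Y_{b+t}$ are pairwise disjoint. Moreover, if $e$ is an edge of $R$, then every transversal of the sets $Y_i$ with $i\in e$ is an edge of $G$. Let $r_i$ be the coefficient of $i$ on either side of the identity fixed for $R$, so $r_i=1$ for $i\leq b$. Choose $Y_i'\subseteq Y_i$ of size $r_i$, and put $A:=\bigcup_{i>b}Y_i'$. For each $i$ there are exactly $r_i$ pairs $(\phi,u)\in\Pa\times V(K)$ with $\phi(u)=i$, and we assign to them the $r_i$ vertices of $Y_i'$, one each. This turns the members of $\Pa$ into disjoint copies of $K$ which cover exactly $A\cup B$. In the same way, the members of $\Qa$ become disjoint copies of $K$ which cover exactly $A$. So $A$ absorbs $B$, proving the claim.

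\medskip
Neither $c'$ nor the distribution of $Y$ depends on $B$. Hence some outcome $Y$ contains absorbers for at least $c'|\B|$ members of $\B$. As $|Y|\leq tm$, one subset of $Y$ absorbs at least $2^{-tm}c'|\B|$ members, and we take $s:=tm$ and $c:=2^{-tm}c'$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $n$ be a large multiple of $b$, and suppose that $\delta(G)\geq\theta n+\alpha n$. Let $C$, $s$ and $c$ be given by Lemmas~\ref{almost} and~\ref{absorb} with $\alpha/2$ in place of $\alpha$. Since $\theta\geq\sigma$, both lemmas apply to any $k$-graph obtained from $G$ by deleting at most $\alpha n/2$ vertices. Put $\ell:=\lceil (C/c)\ln(2Cn^b)\rceil$, and note that $\ell s\leq\alpha^{-O(1)}\ln n\leq\alpha n/2$.

\medskip\noindent\emph{Set aside absorbers.}
We greedily choose at most $\ell$ disjoint sets $A_1,A_2,\dots$, each of size at most $s$. At any stage, a $b$-set has \emph{deficit} zero if it meets one of the sets chosen so far. Otherwise its deficit is $\max\{C-j,0\}$, where $j$ is the number of chosen sets which absorb it. Deficits never increase, and their total $\Delta$ is initially at most $Cn^b$.

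While $\Delta>0$, the family $\B$ of $b$-sets with positive deficit has at least $\Delta/C$ members, all of which avoid the chosen sets. Apply Lemma~\ref{absorb} to $\B$ in the $k$-graph obtained by deleting the chosen sets, and let the resulting set be the next $A_i$. This reduces $\Delta$ by at least $c\Delta/C$. As $Cn^b(1-c/C)^\ell<1$, we reach $\Delta=0$ within $\ell$ steps. Each $A_i$ absorbs some set, so each $G[A_i]$ has a perfect $K$-packing.

\medskip\noindent\emph{Pack the rest and absorb.}
Delete all the sets $A_i$. By Lemma~\ref{almost}, what remains has a $K$-packing $M$ which misses fewer than $C$ vertices. The number missed is a multiple of $b$, since $n$ and all the $|A_i|$ are, so we can split these vertices into fewer than $C$ sets of size $b$. Each of these has deficit zero and avoids every $A_i$, so it is absorbed by at least $C$ of the sets $A_i$. We can therefore assign a different absorber to each of them. Take a perfect $K$-packing of each $A_i$, together with its assigned $b$-set if it has one. With $M$, these form a perfect $K$-packing of $G$. \qed

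\section{Concluding remarks}\label{sec:conc}

\subsection{The two obstructions}
The two constructions of Section~\ref{sec:extremal} correspond to separate steps of the proof. The bound $\sigma n$ is needed only to find blocks with more than $a$ neighbours in Lemma~\ref{almost}. The bounds $n/2$ and $n/p$ are needed only for the last pick in Lemma~\ref{link}.

\subsection{Loose cycles and almost-perfect packings}
As explained in~\cite[Section~8]{My}, the case $\gcd(K)=1$ of Theorem~\ref{mycroft} gives the asymptotic threshold for every loose cycle except the $3$-uniform one with three edges. That cycle needs an additional argument, and its exact threshold was later found by Gao and Han~\cite{GH}. Mycroft also showed that, for $n$ sufficiently large, the constant $C$ in Lemma~\ref{almost} can be made independent of $\alpha$~\cite[Theorem~1.5]{My}. We neither use nor reprove these two supplements to Theorem~\ref{mycroft}.

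\end{document}
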